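\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Non-resistive MHD equations]{A short proof of existence and uniqueness for the non-resistive MHD equations with fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Jiu, Suo, Wu and Yu on local solutions in Besov spaces of the $d$-dimensional magnetohydrodynamic equations with dissipation $(-\Delta)^\alpha u$ and no resistivity. We estimate energies with slowly varying Fourier weights in place of dyadic blocks. An elementary inequality for the weight then replaces the paraproduct and commutator estimates. The same proof enlarges the range of $\alpha$ from $[0,1+\frac d4)$ to $[0,\frac{d+1}2)$ and, for $\alpha<1$, reaches the endpoint space $B^{d/2+1-\alpha}_{2,1}$. Continuity in time with values in $B^\sigma_{2,\infty}$ is obtained in the weak-$*$ sense, and we show that it can fail in norm.
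\end{abstract}

\maketitle

\section{Introduction}

The magnetohydrodynamic (MHD) equations describe a conducting fluid together with the magnetic field that it carries. In a perfect conductor the field is transported and stretched but does not diffuse, so any smoothing must come from the viscosity. We study the system
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\na u+\nu\La^{2\alpha}u=-\na P+b\cdot\na b,\qquad x\in\R^d,\ t>0,\\
\p_t b+u\cdot\na b=b\cdot\na u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0)
\end{cases}
\end{equation}
for the velocity $u$, the magnetic field $b$ and the pressure $P$. Here $\nu>0$, $\alpha\ge0$, and $\La$ is the Fourier multiplier $|\xi|$.

Much of the work on rough data concerns $\alpha=1$. Fefferman, McCormick, Robinson and Rodrigo solved \eqref{mhd} locally in $H^r\times H^r$ for $r>\frac d2$ \cite{FMRR1}, and then in $H^{r-1+\epsilon}\times H^r$ \cite{FMRR2}. Y.~Li \cite{Li} removed the $\epsilon$. Chen, Nie and Ye \cite{CNY} and Y.~Wang \cite{Wang} showed that the resulting indices are sharp. Chemin, McCormick, Robinson and Rodrigo \cite{CMRR} treated $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$, with uniqueness for $d=2$ supplied by Wan \cite{Wan}. Li, Tan and Yin \cite{LTY} passed to homogeneous Besov spaces. For general $\alpha$, Sobolev data were studied by Kim and Zhou \cite{KZ}, and the Besov theory is due to Jiu, Suo, Wu and Yu \cite[Theorem 1.1]{JSWY}.

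Our purpose is to give a simpler proof of this last theorem. Throughout,
\[
z=(u,b),\qquad s=\tfrac d2+1-\alpha .
\]
The conventions on function spaces are collected in the appendix.

\begin{thm}\label{main}
Let $d\ge2$ and $0\le\alpha<\frac{d+1}2$, and let $u_0,b_0$ be divergence free.
\begin{enumerate}
\item[(i)] Let $\alpha\ge1$, $u_0\in\dot B^{s-\alpha}_{2,1}$ and $b_0\in\dot B^s_{2,1}$. For some $T>0$, \eqref{mhd} has exactly one solution with
\[
u\in C([0,T];\dot B^{s-\alpha}_{2,1})\cap L^1(0,T;\dot B^{s+\alpha}_{2,1}),\qquad b\in C([0,T];\dot B^s_{2,1}).
\]
\item[(ii)] Let $\alpha<1$ and $z_0\in B^\sigma_{2,q}$, where either $\sigma>s$ and $1\le q\le\infty$, or $\sigma=s$ and $q=1$. For some $T>0$, \eqref{mhd} has exactly one solution with
\[
z\in L^\infty(0,T;B^\sigma_{2,q}),\qquad u\in\wt L^2(0,T;B^{\sigma+\alpha}_{2,q}).
\]
It satisfies $z\in C([0,T];B^\sigma_{2,q})$, with the weak-$*$ topology if $q=\infty$. For $q=\infty$ it is continuous in norm provided $2^{j\sigma}\|\Delta_jz_0\|_{L^2}\to0$ as $j\to\infty$.
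\end{enumerate}
\end{thm}

The theorem of \cite{JSWY} is the case $\alpha<1+\frac d4$, $q=\infty$; note that $1+\frac d4\le\frac{d+1}2$. Its statement writes $C([0,T];B^\sigma_{2,\infty})$ without naming a topology. With the norm topology that assertion is false for general data, as Section \ref{cont} shows, so the qualification in (ii) cannot be dropped.

We now describe the method. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\R^d)$, and let $\Delta_j$ be the sharp Fourier projection onto $2^j\le|\xi|<2^{j+1}$. Put
\[
\|f\|_r=\sum_{j\in\mathbb Z}2^{jr}\|\Delta_jf\|,\qquad [f]_r=\int|\xi|^r|\wh f(\xi)|\,d\xi .
\]
The first is the norm of $\dot B^r_{2,1}$. The Cauchy--Schwarz and H\"older inequalities, applied to each block, give
\begin{equation}\label{emb}
[f]_r\le C\|f\|_{r+d/2}\quad(r\in\R),\qquad
\|f\|_{L^p}\le C\|f\|_{d/2-d/p}\quad(2\le p\le\infty).
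\end{equation}
Call $m:(0,\infty)\to(0,\infty)$ a \emph{weight} if, for some $K\ge1$,
\begin{equation}\label{wt}
\rho/\rho'\le m(\rho')/m(\rho)\le(\rho'/\rho)^K\qquad(0<\rho\le\rho').
\end{equation}
We also write $m$ for the Fourier multiplier $m(|\xi|)$. In the energy estimates, $2^{jr}\Delta_j$ will be replaced by
\[
m_j^r(\rho)=\rho^r\min\{\rho/2^j,\,2^j/\rho\}^{1/2}.
\]
This is a weight for $r\ge-\frac12$, with $K$ independent of $j$, and it is nondecreasing for $r\ge\frac12$. On the $k$th annulus it is comparable to $2^{kr-|j-k|/2}$. Hence
\begin{equation}\label{equiv}
C^{-1}2^{jr}\|\Delta_jf\|\le\|m_j^rf\|\le C\sum_k2^{-|j-k|/2}\,2^{kr}\|\Delta_kf\|,
\qquad \sum_j\|m_j^rf\|\le C\|f\|_r .
\end{equation}
The advantage of a weight is that it sees every frequency, so its energy estimate does not involve the other values of $j$. The transport terms in that estimate have the form
\[
\Phi_m(f;g,h)=\langle m(f\cdot\na g),mh\rangle+\langle m(f\cdot\na h),mg\rangle ,
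\]
and one lemma bounds them all. A function is \emph{band-limited} if it lies in the range of $J_n=\sum_{|j|\le n}\Delta_j$ on $L^2$ for some $n$.

\begin{lemma}\label{flux}
Let $u,v$ be real, divergence-free, band-limited fields, let $m$ be a weight, and let $\theta\ge0$. Then, with $C=C(d,K)$,
\[
|\Phi_m(u;v,v)|\le C\|mv\|\big([u]_1\|mv\|+[v]_{1-\theta}\|m\La^\theta u\|\big).
\]
If $m$ is nondecreasing, $|\Phi_m(v;u,v)|$ has the same bound.
\end{lemma}

For $\alpha\ge1$ we also use the classical product law (see \cite{BCD}). Both lemmas are proved from scratch in the appendix.

\begin{lemma}\label{prod}
If $r_1,r_2\le\frac d2$ and $r_1+r_2>0$, then $\|fg\|_{r_1+r_2-d/2}\le C\|f\|_{r_1}\|g\|_{r_2}$.
\end{lemma}

One approximation scheme serves for all $\alpha$. With the Leray projection $\mathbb P$, write \eqref{mhd} as
\[
\p_tz=N(z):=\big(-\nu\La^{2\alpha}u+\mathbb P(b\cdot\na b-u\cdot\na u),\ \ b\cdot\na u-u\cdot\na b\big),
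\]
where $f\cdot\na g$ means $\na\cdot(f\otimes g)$. In the classes of Theorem \ref{main} the fields and their products have locally integrable Fourier transforms, so this form is equivalent to \eqref{mhd}. Let $z^{(n)}=(u^{(n)},b^{(n)})$ solve
\begin{equation}\label{app}
\p_tz^{(n)}=J_nN(z^{(n)}),\qquad z^{(n)}(0)=J_nz_0 .
\end{equation}
This is a locally Lipschitz ordinary differential equation for a pair of real divergence-free fields in $J_nL^2$. Its solution is global, because the energy identity gives $\|z^{(n)}(t)\|\le\|J_nz_0\|$.

Several of these ingredients are borrowed. The numbers $\|m_j^rf\|$ form a frequency envelope in the sense of Tao \cite{Tao}; see \cite{GYZ} for a recent use of envelopes in fluid equations. For power weights and the Navier--Stokes nonlinearity, bounds like Lemma \ref{flux} appear in Robinson, Sadowski and Silva \cite{RSS}. The scheme \eqref{app} is Friedrichs' method, which was applied to \eqref{mhd} in \cite{FMRR1,CMRR}. For $\alpha\ge1$, the choice of norms and the comparison of two solutions with one derivative less follow \cite{LTY} and, before that, Danchin \cite{Dan}. The $L^2$ argument of Section \ref{uni2} is that of \cite{JSWY}.

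Sections \ref{exi} and \ref{exi2} prove existence for $\alpha\ge1$ and $\alpha<1$, and Section \ref{uni} proves uniqueness. Section \ref{diss} compares the proof with earlier ones and discusses continuity in time. Constants $C$ depend only on $d$, $\nu$ and the exponents.

\section{Proof of existence when $\alpha\ge1$}\label{exi}

Here $\frac12<s\le\frac d2$. For functions on $[0,T]$ set
\[
\|v\|_{X^r}=\|v\|_{L^2(0,T;\dot B^r_{2,1})}+\|v\|_{L^1(0,T;\dot B^{r+\alpha}_{2,1})},\qquad
\|v\|_{Y^r}=\sum_j2^{jr}\sup_{t\le T}\|\Delta_jv(t)\| .
\]

\subsection{The basic estimates}
Let $r\in\{s,s-1\}$. The first value is used for existence and the second for uniqueness. Since $s+r>0$, Lemma \ref{prod} gives
\begin{equation}\label{P}
\|\na(fg)\|_{r-\alpha}\le C\|f\|_s\|g\|_r,\qquad \|fg\|_r\le C\|f\|_r\|g\|_{d/2}.
\end{equation}

The bound $\|e^{-\nu t\La^{2\alpha}}\Delta_jf\|\le e^{-\nu2^{2\alpha j}t}\|\Delta_jf\|$ yields $\|e^{-\nu t\La^{2\alpha}}f\|_{X^r}\le C\|f\|_{r-\alpha}$. By Duhamel's formula and Minkowski's inequality, a solution of $\p_tv+\nu\La^{2\alpha}v=F$ therefore satisfies
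\begin{equation}\label{H}
\|v\|_{X^r}\le\|e^{-\nu t\La^{2\alpha}}v(0)\|_{X^r}+C\int_0^T\|F\|_{r-\alpha}\,dt .
\end{equation}

Next apply Lemma \ref{flux} with $m=m_j^r$ and $\theta=s+\alpha-r$. Since $1-\theta=r-\frac d2$, \eqref{emb} gives
\begin{equation}\label{T0}
|\langle m_j^r(u\cdot\na v),m_j^rv\rangle|\le C\|m_j^rv\|\big(\|u\|_{s+\alpha}\|m_j^rv\|+\|v\|_r\|m_j^{s+\alpha}u\|\big).
\end{equation}
Suppose that $v=J_nv$ and $\p_tv=J_n(G-u\cdot\na v)$. Pairing with $(m_j^r)^2v$ and integrating, we get
\[
\sup_{t\le T}\|m_j^rv\|\le\|m_j^rv(0)\|+C\int_0^T\big(\|u\|_{s+\alpha}\|m_j^rv\|+\|v\|_r\|m_j^{s+\alpha}u\|+\|m_j^rG\|\big)\,dt .
\]
Summation over $j$ by \eqref{equiv} gives
\begin{equation}\label{T}
\|v\|_{Y^r}\le C\Big(\|v(0)\|_r+\|u\|_{X^s}\|v\|_{Y^r}+\int_0^T\|G\|_r\,dt\Big).
\end{equation}

\subsection{The bounds for $u^{(n)}$ and $b^{(n)}$}
Put $X=\|u^{(n)}\|_{X^s}$ and $Y=\|b^{(n)}\|_{Y^s}$. We use \eqref{P}, \eqref{H} and \eqref{T} with $r=s$ and $G=b^{(n)}\cdot\na u^{(n)}$:
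\[
X\le\epsilon(T)+C_1(X^2+TY^2),\qquad Y\le C_1\|b_0\|_s+C_1XY .
\]
Here $\epsilon(T)=\|e^{-\nu t\La^{2\alpha}}u_0\|_{X^s}$ tends to $0$ with $T$. Let $\delta=1/(4C_1)$ and $M=2C_1\|b_0\|_s$, and fix $T$ with $\epsilon(T)+C_1TM^2\le\delta/4$. On any interval $[0,t]\subset[0,T]$, the bound $X\le\delta$ implies $Y\le M$ and then $X\le\delta/2$. As $X$ is continuous in $t$ and vanishes at $t=0$, we conclude that
\begin{equation}\label{bd1}
\|u^{(n)}\|_{X^s}\le\delta,\qquad\|b^{(n)}\|_{Y^s}\le M\qquad\text{for all }n .
\end{equation}
Moreover, \eqref{P} gives
\begin{equation}\label{N1}
\|N(z)\|_{s-\alpha}\le C\big(\|u\|_{s+\alpha}+\|z\|_s^2\big).
\end{equation}

\subsection{Completion of the proof}\label{limit}
By \eqref{bd1} and \eqref{N1},
\begin{equation}\label{L}
z^{(n)}\text{ is bounded in }L^2(0,T;\dot B^\gamma_{2,1}),\qquad
\p_tz^{(n)}\text{ is bounded in }L^1(0,T;\dot H^\beta),
\end{equation}
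with $\gamma=s$ and $\beta=s-\alpha$. The passage to the limit uses only that $0<\gamma\le\frac d2$ and $|\beta|<\frac d2$.

Let $B$ be a ball. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim} says that a bounded sequence in $L^2(0,T;H^\gamma(B))$ whose time derivatives are bounded in $L^1(0,T;H^{-d}(B))$ is precompact in $L^2((0,T)\times B)$. So, along a subsequence, $z^{(n)}\to z$ in $L^2((0,T)\times B)$ for every $B$, and $z^{(n)}(t)\to z(t)$ in $L^2_{\rm loc}$ for almost every $t$. For such $t$, the sequence $z^{(n)}(t)-J_nz_0$ is bounded in the Hilbert space $\dot H^\beta$, so it converges weakly there to $z(t)-z_0$. Thus $\wh z(t)$ is locally integrable and $\Delta_jz^{(n)}(t)\rightharpoonup\Delta_jz(t)$ in $L^2$. By Fatou's lemma, $z$ inherits the uniform bounds on $z^{(n)}$.

Test \eqref{app} against $\phi$ with $\wh\phi\in C_c^\infty(\R^d\setminus\{0\})$. Then $J_n\phi=\phi$ for large $n$, and $\mathbb P$ and $\La^{2\alpha}$ map such functions to Schwartz functions. Each term converges: we have strong convergence on balls, and by \eqref{emb} a bound in $L^2(0,T;L^p)$ for some $p\ge2$, which controls the tails. These test functions determine any distribution with locally integrable Fourier transform. Hence
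\[
z(t)=z_0+\int_0^tN(z)\,d\tau
\]
for almost every $t$, and for every $t$ once $z$ is modified on a null set. In particular each $\Delta_jz$ belongs to $C([0,T];L^2)$.

Finally, \eqref{N1} gives $u\in C([0,T];\dot B^{s-\alpha}_{2,1})$. Since $\|b\|_{Y^s}\le M$, the series $\sum_j\Delta_jb$ converges in $\dot B^s_{2,1}$ uniformly in $t$, so $b\in C([0,T];\dot B^s_{2,1})$. \qed

\section{Proof of existence when $\alpha<1$}\label{exi2}

Now $s>\frac d2\ge1$ and $z_0\in B^\sigma_{2,q}\subset B^s_{2,1}$. We omit the superscript in \eqref{app}. For a nondecreasing weight $m$, Lemma \ref{flux} with $\theta=\alpha$ and \eqref{emb} give
\begin{align*}
\frac12\frac d{dt}\|mz\|^2+\nu\|m\La^\alpha u\|^2
&=-\tfrac12\Phi_m(u;u,u)-\tfrac12\Phi_m(u;b,b)+\Phi_m(b;u,b)\\
&\le C\|u\|_{s+\alpha}\|mz\|^2+C\|z\|_s\|mz\|\,\|m\La^\alpha u\| .
\end{align*}
By Young's and Gronwall's inequalities,
\begin{equation}\label{E}
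\sup_{[0,t]}\|mz\|+\|m\La^\alpha u\|_{L^2(0,t;L^2)}\le Ce^{CV(t)}\|mz_0\|,\qquad
V(t)=\int_0^t\big(\|u\|_{s+\alpha}+\|z\|_s^2\big)\,d\tau .
\end{equation}

We use \eqref{E} twice. First take $m=m_j^s$ and sum over $j$. As long as $V(t)\le1$, \eqref{equiv} gives
\[
\sup_{[0,t]}\|z\|_s+\|u\|_{L^2(0,t;\dot B^{s+\alpha}_{2,1})}\le C\|z_0\|_s,
\quad\text{hence}\quad V(t)\le C\big(\sqrt t\,\|z_0\|_s+t\|z_0\|_s^2\big).
\]
Fix $T>0$ so that the last expression is at most $\frac12$ for $t=T$. By continuity, $V(T)\le1$ for every $n$. Then take $m=m_j^\sigma$, which gives
\begin{equation}\label{bd2}
2^{j\sigma}\sup_{[0,T]}\|\Delta_jz\|+2^{j(\sigma+\alpha)}\|\Delta_ju\|_{L^2(0,T;L^2)}\le c_j:=C\sum_k2^{-|j-k|/2}\,2^{k\sigma}\|\Delta_kz_0\| .
\end{equation}
The sequence $(c_j)$ lies in $\ell^q$. Together with $\|z(t)\|\le\|z_0\|$, this bounds the approximations in the spaces of Theorem \ref{main}(ii).

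Since $B^s_{2,1}\subset L^\infty\cap H^1$ and $2\alpha\le s+\alpha$,
\begin{equation}\label{N2}
\|N(z)\|\le C\big(\|u\|_{B^{s+\alpha}_{2,1}}+\|z\|^2_{B^s_{2,1}}\big).
\end{equation}
So \eqref{L} holds with $\gamma=\frac d2$ and $\beta=0$, and Section \ref{limit} produces a solution $z\in C([0,T];L^2)$ that satisfies \eqref{bd2}. If $q<\infty$, or if $q=\infty$ and $2^{j\sigma}\|\Delta_jz_0\|\to0$, the tails of $(c_j)$ tend to zero in $\ell^q$, and $z$ is continuous in the norm of $B^\sigma_{2,q}$. In the remaining case $z$ is bounded in $B^\sigma_{2,\infty}$ and continuous in $L^2$, hence weak-$*$ continuous. \qed

\section{Proof of uniqueness}\label{uni}

Let $z_1,z_2$ be two solutions in the stated class with the same data. Their difference $\wt z=(\wt u,\wt b)=z_2-z_1$ vanishes at $t=0$ and solves
\begin{equation}\label{diff}
\begin{cases}
\p_t\wt u+\nu\La^{2\alpha}\wt u=\mathbb P\big(b_2\cdot\na\wt b+\wt b\cdot\na b_1-u_2\cdot\na\wt u-\wt u\cdot\na u_1\big),\\
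\p_t\wt b+u_2\cdot\na\wt b=\wt b\cdot\na u_1+\na\cdot(b_2\otimes\wt u-\wt u\otimes b_1).
\end{cases}
\end{equation}

\subsection{The case $\alpha\ge1$}\label{uni1}
We first check that $\wt X=\|\wt u\|_{X^{s-1}}$ and $\wt Y=\|\wt b\|_{Y^{s-1}}$ are finite. The inequality $\|u_i\|_s^2\le\|u_i\|_{s-\alpha}\|u_i\|_{s+\alpha}$ gives $u_i\in X^s$. Because $s-\alpha\le s-1$, interpolation with $L^\infty(0,T;\dot B^{s-\alpha}_{2,1})$ gives $u_i\in X^{s-1}$. In particular $u_i\in L^1(0,T;\dot B^{d/2}_{2,1})$, as $s-1+\alpha=\frac d2$. By \eqref{P},
\begin{equation}\label{P3}
\|\na(fg)\|_{s-1}\le C\|f\|_s\|g\|_{d/2}.
\end{equation}
Hence $\p_tb_i\in L^1(0,T;\dot B^{s-1}_{2,1})$, and $\wt Y\le\int_0^T\|\p_t\wt b\|_{s-1}\,dt<\infty$.

It follows too that $m_j^{s-1}\wt b$ is absolutely continuous in $L^2$. Also \eqref{T0} holds for $(u,v)=(u_2,\wt b)$ and $r=s-1$: apply it to $(J_nu_2,J_n\wt b)$ and let $n\to\infty$ using \eqref{P3}. So the derivation of \eqref{T} applies to the second equation of \eqref{diff}.

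Put $X=\|u_1\|_{X^s}+\|u_2\|_{X^s}$ and $M=\sup_t(\|b_1\|_s+\|b_2\|_s)$. Then \eqref{P}, \eqref{H} and \eqref{T} with $r=s-1$, together with \eqref{P3}, give
\[
\wt X\le C(X\wt X+TM\wt Y),\qquad \wt Y\le C(X\wt Y+M\wt X).
\]
Shorten the time interval so that $CX\le\frac12$ and $4C^2TM^2<1$. Then $\wt Y\le2CM\wt X$ and $\wt X\le4C^2TM^2\wt X$, so $\wt X=\wt Y=0$. Both solutions are continuous in time, so the argument can be restarted at the last time up to which they agree. They therefore agree on the whole interval. \qed

\subsection{The case $\alpha<1$}\label{uni2}
Both solutions have $z_i\in L^\infty(0,T;B^s_{2,1})$ and $u_i\in L^2(0,T;B^{s+\alpha}_{2,1})$. As in \eqref{N2}, every term of \eqref{diff} lies in $L^2(0,T;L^2)$, so we may pair \eqref{diff} with $\wt z$. The terms with $u_2$ vanish and the two terms with $b_2$ cancel. By H\"older's inequality, \eqref{emb} and Sobolev's inequality,
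\begin{align*}
\frac12\frac d{dt}\|\wt z\|^2+\nu\|\La^\alpha\wt u\|^2
&\le\|\na u_1\|_{L^\infty}\|\wt z\|^2+2\|\na b_1\|_{L^{d/\alpha}}\|\wt u\|_{L^{2d/(d-2\alpha)}}\|\wt b\|\\
&\le\nu\|\La^\alpha\wt u\|^2+C\big(\|u_1\|_{s+\alpha}+\|b_1\|_s^2\big)\|\wt z\|^2,
\end{align*}
where $d/\alpha=\infty$ if $\alpha=0$. Gronwall's inequality gives $\wt z=0$, and Theorem \ref{main} is proved. \qed

\section{Conclusion and discussion}\label{diss}

\subsection{What has been simplified?}
The only earlier proof we know for general $\alpha$ is that of \cite{JSWY}. It uses two iteration schemes, and it splits the nonlinearity by paraproducts and commutators into twelve terms for $\alpha\ge1$ and eleven for $\alpha<1$. Here there is one scheme, every transport cancellation is contained in Lemma \ref{flux}, and all the a priori bounds for $\alpha<1$ come from the single inequality \eqref{E}. That inequality holds for each $j$ separately, so it can be summed in any $\ell^q$. This is why it covers $B^s_{2,1}$, and it answers the question of \cite[Section 5.3]{JSWY} affirmatively.

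For $\alpha=1$ the shortest proof we know is that of \cite{LTY}, which also treats spaces built on $L^p$. It quotes the Besov theory of the transport equation, and it obtains uniqueness from logarithmic interpolation and Osgood's lemma. Here the transport estimate \eqref{T} follows in a few lines from Lemma \ref{flux}, and uniqueness is the existence estimate with $r=s-1$. For $\alpha>1$ this also avoids the $L^2$ norm of the difference, which is used in \cite{JSWY} but whose finiteness is not part of the solution class.

\subsection{Can the continuity in $B^\sigma_{2,\infty}$ always be taken in norm?}\label{cont}
It cannot. Let $0<\alpha<1$. Then $\wt L^2(0,T;B^{\sigma+\alpha}_{2,\infty})\subset L^2(0,T;H^\sigma)$, so for almost every $t$
\[
2^{j\sigma}\|\Delta_ju(t)\|\to0\qquad(j\to\infty).
\]
This condition defines a closed subspace of $B^\sigma_{2,\infty}$. If $u$ is continuous in norm, $u_0$ must lie in that subspace. Choose real divergence-free fields $w_j=\Delta_jw_j$ with $\|w_j\|=1$. Then $u_0=\sum_{j\ge0}2^{-j\sigma}w_j$ belongs to $B^\sigma_{2,\infty}$ but not to the subspace.

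For $\alpha=0$ and $b=0$, the substitution $u(t)=e^{-\nu t}w((1-e^{-\nu t})/\nu)$ turns \eqref{mhd} into the Euler equations. Li, Yu and Zhu \cite{LYZ} constructed, for each $\sigma>1+\frac d2$, a solution of those equations that is discontinuous at $t=0$ in the norm of $B^\sigma_{2,\infty}$.

\appendix

\section{Besov spaces and proofs of the lemmas}

The space $\dot B^r_{2,1}$ consists of the tempered distributions with $\wh f\in L^1_{\rm loc}$ and $\|f\|_r<\infty$. For $r\le\frac d2$ it is a Banach space and coincides with the space used in \cite{JSWY}. Indeed, sharp and smooth blocks give equivalent norms by Plancherel's theorem, and the Fourier transforms of the low blocks are summable in $L^1$. For $r>\frac d2$ we apply $\|\cdot\|_r$ only to functions that already lie in such a space or in $L^2$. The space $\dot H^\beta$ is defined in the same way by the norm $\|\La^\beta f\|\le C\|f\|_\beta$, and it is complete for $\beta<\frac d2$. For $\sigma>0$, the usual inhomogeneous norm is equivalent to
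\[
\|f\|_{B^\sigma_{2,q}}=\|f\|+\big\|(2^{j\sigma}\|\Delta_jf\|)_{j\in\mathbb Z}\big\|_{\ell^q}.
\]
Replacing each $L^2$ norm here by that of $L^2((0,T)\times\R^d)$ defines $\wt L^2(0,T;B^\sigma_{2,q})$.

\begin{proof}[Proof of Lemma \ref{flux}]
Let $f,g,h$ be real band-limited fields with $\na\cdot f=0$. When $\xi_1+\xi_2+\xi_3=0$ we have $\wh f(\xi_1)\cdot\xi_2=-\wh f(\xi_1)\cdot\xi_3$. Plancherel's theorem therefore gives
\[
\Phi_m(f;g,h)=\frac{i}{(2\pi)^{d/2}}\iint\big(\wh f(\xi_1)\cdot\xi_2\big)\big(m(|\xi_3|)^2-m(|\xi_2|)^2\big)\,\wh g(\xi_2)\cdot\wh h(\xi_3)\,d\xi_1d\xi_2 .
\]
Let $\rho\le\rho'$ be the lengths of $\xi_2$ and $\xi_3$ in increasing order, so that $\rho'-\rho\le|\xi_1|$. The modulus of the integrand is at most $\kappa\,|\wh f(\xi_1)||\wh g(\xi_2)||\wh h(\xi_3)|$, where
\[
\kappa=\rho\,|m(\rho')^2-m(\rho)^2| .
\]
Let $\lambda_1\le\lambda_2\le\lambda_3$ be the lengths of all three frequencies. Then $\lambda_1=\min\{\rho,|\xi_1|\}$ and $\lambda_2\le\rho'\le\lambda_3\le2\lambda_2$. If $m(\rho)\le m(\rho')$, then \eqref{wt} and $1-x^{2K}\le2K(1-x)$ give
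\begin{equation}\label{k1}
\kappa\le2K\,\frac{\rho(\rho'-\rho)}{\rho'}\,m(\rho')^2\le C\lambda_1m(\lambda_2)m(\lambda_3).
\end{equation}
If $m(\rho)>m(\rho')$, then $\rho m(\rho)\le\rho'm(\rho')$ gives
\begin{equation}\label{k2}
\kappa\le2(\rho'-\rho)m(\rho)m(\rho')\le2|\xi_1|\,m(|\xi_2|)\,m(|\xi_3|).
\end{equation}

Now let $(f,g,h)$ be $(u,v,v)$ or $(v,u,v)$. Denote by $\zeta$ the frequency of $u$, and by $\eta,\eta'$ those of the two copies of $v$, with $|\eta|\le|\eta'|$. We claim that
\[
\kappa\le C\,m(|\eta'|)\Big(|\zeta|\,m(|\eta|)+|\eta|^{1-\theta}|\zeta|^\theta m(|\zeta|)\Big).
\]
In \eqref{k1}, either $\lambda_1=|\zeta|$, which gives the first term, or $\lambda_1=|\eta|\le|\eta|^{1-\theta}|\zeta|^\theta$, which gives the second. Under our hypotheses \eqref{k2} arises only for $f=u$, and then it gives the first term. The lemma now follows from Young's inequality
\[
\iint|F(\xi_1)G(\xi_2)H(\xi_3)|\,d\xi_1d\xi_2\le\|F\|_{L^1}\|G\|\,\|H\|,
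\]
with $|\zeta||\wh u|$ placed in $L^1$ in the first term and $|\eta|^{1-\theta}|\wh v|$ in the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prod}]
The product is the series $\sum_{k,l}\Delta_kf\,\Delta_lg$. In our applications each factor lies in some $\dot B^r_{2,1}$ with $0\le r\le\frac d2$, so by \eqref{emb} this is the pointwise product. The norms are $\ell^1$ sums and the statement is symmetric. We may thus assume that $f=\Delta_kf$, $g=\Delta_lg$, $k\le l$ and $\|f\|=\|g\|=1$.

If $k\le l-2$, only the blocks of $fg$ with $|j-l|\le1$ are nonzero, and $\|fg\|\le\|f\|_{L^\infty}\le C2^{kd/2}$. Since $r_1\le\frac d2$,
\[
\|fg\|_{r_1+r_2-d/2}\le C2^{l(r_1+r_2-d/2)+kd/2}\le C2^{kr_1+lr_2}.
\]
If $k\ge l-1$, only the blocks with $j\le l+1$ are nonzero, and $\|\Delta_j(fg)\|\le C2^{jd/2}\|\wh{fg}\|_{L^\infty}\le C2^{jd/2}$. Since $r_1+r_2>0$,
\[
\|fg\|_{r_1+r_2-d/2}\le C\sum_{j\le l+1}2^{j(r_1+r_2)}\le C2^{kr_1+lr_2}.\qedhere
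\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CMRR} J.-Y. Chemin, D. McCormick, J. Robinson and J. Rodrigo, Local existence for the non-resistive MHD equations in Besov spaces, \textit{Adv. Math.} \textbf{286} (2016), 1--31.

\bibitem{CNY} Q. Chen, Y. Nie and W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, arXiv:2404.14825.

\bibitem{Dan} R. Danchin, On the uniqueness in critical spaces for compressible Navier--Stokes equations, \textit{NoDEA Nonlinear Differential Equations Appl.} \textbf{12} (2005), 111--128.

\bibitem{FMRR1} C. Fefferman, D. McCormick, J. Robinson and J. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, \textit{J. Funct. Anal.} \textbf{267} (2014), 1035--1056.

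\bibitem{FMRR2} C. Fefferman, D. McCormick, J. Robinson and J. Rodrigo, Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces, \textit{Arch. Ration. Mech. Anal.} \textbf{223} (2017), 677--691.

\bibitem{GYZ} Z. Guo, M. Yang and Z. Zhang, On the well-posedness of the compressible Navier--Stokes equations, arXiv:2409.01031.

\bibitem{JSWY} Q. Jiu, X. Suo, J. Wu and H. Yu, Unique weak solutions of the non-resistive magnetohydrodynamic equations with fractional dissipation, \textit{Commun. Math. Sci.} \textbf{18} (2020), 987--1022. Our references are to the preprint, arXiv:1904.06006.

\bibitem{KZ} H. Kim, On local existence results for generalized MHD equations (joint work with Y. Zhou), conference slides, University of Bordeaux, November 2019.

\bibitem{LTY} J. Li, W. Tan and Z. Yin, Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces, \textit{Adv. Math.} \textbf{317} (2017), 786--798.

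\bibitem{LYZ} J. Li, Y. Yu and W. Zhu, Ill-posedness for the Euler equations in Besov spaces, arXiv:2104.06408.

\bibitem{Li} Y. Li, Local wellposedness for the non-resistive MHD equations in optimal Sobolev spaces, arXiv:1807.01206.

\bibitem{RSS} J. Robinson, W. Sadowski and R. Silva, Lower bounds on blow up solutions of the three-dimensional Navier--Stokes equations in homogeneous Sobolev spaces, \textit{J. Math. Phys.} \textbf{53} (2012), 115618.

\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, \textit{Ann. Mat. Pura Appl.} \textbf{146} (1987), 65--96.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \textit{Internat. Math. Res. Notices} (2001), no.~6, 299--328.

\bibitem{Wan} R. Wan, On the uniqueness for the 2D MHD equations without magnetic diffusion, \textit{Nonlinear Anal. Real World Appl.} \textbf{30} (2016), 32--40.

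\bibitem{Wang} Y. Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.

\end{thebibliography}

\end{document}
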